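\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}

\title{Birational Rowmotion and Bidiagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lattice path formula for iterated birational rowmotion on a product of two chains, in the form stated by Johnson and Liu, together with reciprocity and periodicity. One commutation rule for bidiagonal matrices shows that rowmotion shifts a certain path matrix along its diagonal. The formula then follows from a telescoping product. The proof uses neither the octahedron recurrence nor any other Pl\"ucker relation, and it avoids the lattice path bijections of the earlier proofs.
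\end{abstract}

\maketitle

\section{Introduction}

\emph{Rowmotion} permutes the order ideals of a finite poset: the minimal elements outside an ideal become the maximal elements of its image. See \cite{strikerwilliams} for its history. Cameron and Fon-Der-Flaass \cite{cameronfonderflaass} factor this permutation into local involutions called \emph{toggles}. Einstein and Propp \cite{einsteinpropp} replace each toggle by a rational map on labelings of the poset, and so obtain \emph{birational rowmotion}.

On the \emph{rectangle} $[r]\times[s]$, birational rowmotion has order $r+s$, and it satisfies a \emph{reciprocity} law relating the labels at antipodal elements. Grinberg and Roby \cite{grinbergroby} prove both facts using Pl\"ucker relations and a density argument, and they give a second proof, valid over noncommutative rings, in \cite{grinbergrobync}. Musiker and Roby \cite{musikerroby} prove more: they express every iterate in terms of nonintersecting lattice paths, by means of a bijection on pairs of path families. Johnson and Liu \cite{johnsonliu} restate this formula using the minors of one matrix and give the shortest proof of it that we know of. They treat the zeroth iterate with a tiling bijection and then use the octahedron recurrence to follow the toggles one at a time. These four proofs are surveyed in \cite{grinbergrobysurvey}.

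In this paper we give a simpler proof of the whole theorem of Johnson and Liu, which consists of the formula, reciprocity, and periodicity (Theorem~\ref{th:main}). Given a labeling $y$, assign the weight $y_p/y_q$ to each cover relation $p\lessdot q$. The two routes around a square of the Hasse diagram then have the same weight. Written in terms of bidiagonal matrices, this observation shows that rowmotion shifts the path matrix one step along its diagonal. Each minor in the formula can therefore be moved to the border of the matrix, where it counts a single family of paths, and the resulting quotient of monomials telescopes. The only result we use without proof is the Lindstr\"om--Gessel--Viennot Lemma.

\subsection*{Road map of the paper}
Section~\ref{section:background} fixes notation and recalls the definition of birational rowmotion. Section~\ref{section:shifting} introduces the path matrix and proves that rowmotion shifts it. In Section~\ref{section:formula} we deduce the main theorem and compare the argument with earlier ones.

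\section{Background}\label{section:background}

\subsection{Rectangles and labelings}

Write $[a,b]=\{a,a+1,\dots,b\}$, which is empty if $b<a$, and write $[b]=[1,b]$. Throughout, $r$ and $s$ are positive integers, $n=r+s$, and $R=[r]\times[s]$ is ordered componentwise. The notation $p\lessdot q$ means that $q$ covers $p$. A \emph{labeling} is an element $x\in\mathbb R_{>0}^R$, and the \emph{weight} of a subset $S\subseteq R$ is $w_S(x)=\prod_{p\in S}x_p$.

\subsection{Birational rowmotion}

A sum over the elements covering $p$, or over those covered by $p$, is read as $1$ when there are no such elements.

\begin{Def}
The \emph{toggle} at $p\in R$ is the involution on labelings that replaces $y_p$ by
\[
\frac{1}{y_p}\Bigl(\sum_{q\lessdot p}y_q\Bigr)\Bigl(\sum_{q\gtrdot p}y_q^{-1}\Bigr)^{-1}
\]
and changes no other label. \emph{Birational rowmotion} $\rho$ toggles each element of $R$ once, following a linear extension from top to bottom.
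\end{Def}

\begin{Def}
The \emph{transfer map} $\phi$ is given by $\phi(y)_p=y_p\big/\sum_{q\lessdot p}y_q$.
\end{Def}

The transfer map is a bijection on labelings, since $y$ is recovered from $x=\phi(y)$ by the recursion $y_p=x_p\sum_{q\lessdot p}y_q$. For the rest of the paper, $y$ is an arbitrary labeling and
\[
x=\phi(y),\qquad \ty=\rho^{-1}(y),\qquad \tx=\phi(\ty).
\]
Toggles enter the proof only through the following well-known restatement of the definitions (compare \cite{einsteinpropp,grinbergrobync}).

\begin{Lemma}\label{lemma:covers}
For every $p\in R$,
\[
x_p^{-1}=y_p^{-1}\sum_{q\lessdot p}y_q
\qquad\text{and}\qquad
\tx_p^{\,-1}=y_p\sum_{q\gtrdot p}y_q^{-1}.
\]
\end{Lemma}

\begin{proof}
The first equation is the definition of $\phi$. The map $\rho^{-1}$ toggles from bottom to top, so when it reaches $p$, the elements below $p$ are labeled by $\ty$ and those above $p$ by $y$. Hence $\ty_p\,y_p\sum_{q\gtrdot p}y_q^{-1}=\sum_{q\lessdot p}\ty_q$. Dividing by $\ty_p$ gives the second equation.
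\end{proof}

\subsection{The Lindstr\"om--Gessel--Viennot Lemma}

In a directed graph with weighted edges, the weight of a path, or of a family of paths, is the product of the weights of its edges. A family is \emph{nonintersecting} if no two of its paths share a vertex.

\begin{Lemma}[\cite{gesselviennot,lindstrom,stembridge}]\label{lemma:lgv}
Let $u_1,\dots,u_m,v_1,\dots,v_m$ be distinct vertices of a finite acyclic directed graph with real edge weights. Suppose that every nonintersecting family of $m$ paths from $\{u_1,\dots,u_m\}$ to $\{v_1,\dots,v_m\}$ joins $u_a$ to $v_a$ for all $a$. Then the total weight of these families is the determinant of the $m\times m$ matrix whose $(a,b)$ entry is the total weight of the paths from $u_a$ to $v_b$.
\end{Lemma}

\section{A Matrix Shifting Lemma}\label{section:shifting}

In this section we define the sums over paths that appear in the formula and show how they change when $x$ is replaced by $\tx$.

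\subsection{Nonintersecting paths}

We use the graph $\mathcal G_R$ of \cite{johnsonliu}. Its vertex set is $[r+1]\times[s]$, and the vertex $(i,j)$ lies in \emph{row} $i$ and \emph{column} $j$. For each $(i,j)\in R$ there is a \emph{rising edge} $(i,j)\to(i+1,j)$ of weight $x_{ij}^{-1}$ and, if $j>1$, a \emph{level edge} $(i,j)\to(i+1,j-1)$ of weight $1$. For $i\in[r]$ and $j\in[s]$, put
\[
P_j=(1,j),\qquad P_{s+i}=(i+1,s),\qquad Q_i=(i,1),\qquad Q_{r+j}=(r+1,j).
\]

\begin{Def}
For $m\geq0$ and $1\leq a,b\leq n+1-m$, let $W_{ab}^{(m)}(x)$ be the total weight of the nonintersecting families of $m$ paths in $\mathcal G_R$ from $\{P_a,\dots,P_{a+m-1}\}$ to $\{Q_b,\dots,Q_{b+m-1}\}$. In particular, $W_{ab}^{(0)}(x)=1$. The \emph{path matrix} is the $n\times n$ matrix $A(x)=\bigl(W_{ab}^{(1)}(x)\bigr)$.
\end{Def}

Call $i+j-1$ the \emph{level} of the vertex $(i,j)$. The vertices of level $a$ form a path of level edges from $P_a$ to $Q_a$, and each rising edge increases the level by one. See Figure~\ref{fig:graph}.

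\begin{figure}[ht]
\begin{tikzpicture}[xscale=2.6,yscale=.9]
\foreach \h in {1,...,5} {\draw[dotted] (1,\h)--(3,\h);}
\draw (1,2)--(2,2) (1,3)--(3,3) (2,4)--(3,4);
\foreach \i in {1,2} {\foreach \j in {1,2,3} {
  \draw (\i,\i+\j-1)--node[fill=white,inner sep=1pt]{\scriptsize $x_{\i\j}^{-1}$}(\i+1,\i+\j);}}
\foreach \i in {1,2,3} {\foreach \j in {1,2,3} {
  \node[circle,fill,inner sep=1.4pt] at (\i,\i+\j-1){};}}
\node[left] at (1,1){\scriptsize $P_1=Q_1$};
\node[left] at (1,2){\scriptsize $P_2$};
\node[left] at (1,3){\scriptsize $P_3$};
\node[above] at (2,4){\scriptsize $P_4$};
\node[right] at (3,5){\scriptsize $P_5=Q_5$};
\node[below] at (2,2){\scriptsize $Q_2$};
\node[right] at (3,3){\scriptsize $Q_3$};
\node[right] at (3,4){\scriptsize $Q_4$};
\end{tikzpicture}
\caption{The graph $\mathcal G_R$ for $R=[2]\times[3]$. The row number increases to the right and the level increases upward. The dotted edges are added in the proof of Proposition~\ref{prop:matrix}.}
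\label{fig:graph}
\end{figure}

Let $E_t$ denote the square matrix, of the size required by the context, with a $1$ in position $(t,t+1)$ and zeros elsewhere.

\begin{Prop}\label{prop:matrix}
The path matrix has the following properties.
\begin{enumerate}[(a)]
\item $A(x)=L_1(x)L_2(x)\cdots L_r(x)$, where $L_i(x)=I+\sum_{j=1}^s x_{ij}^{-1}E_{i+j-1}$.
\item Each family counted by $W_{ab}^{(m)}(x)$ joins $P_{a+t}$ to $Q_{b+t}$ for all $t$, and $W_{ab}^{(m)}(x)$ is the minor of $A(x)$ with rows $[a,a+m-1]$ and columns $[b,b+m-1]$.
\end{enumerate}
\end{Prop}

\begin{proof}
Prolong each level by edges of weight $1$ so that it runs from row $1$ to row $r+1$, and prolong all paths accordingly. This affects neither weights nor intersections. From row $i$ to row $i+1$, a path either keeps its level, with weight $1$, or rises from level $i+j-1$ to level $i+j$ for some $j\in[s]$, with weight $x_{ij}^{-1}$. These weights are the entries of $L_i(x)$, which proves (a).

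The difference between the levels of two paths changes by at most one from each row to the next, so it cannot change sign unless the paths meet. Part (b) now follows from Lemma~\ref{lemma:lgv}.
\end{proof}

The following minors, which touch the first row or the last column of $A(x)$, count just one family each.

\begin{Prop}\label{prop:border}
We have
\begin{align}
W_{1,i+1}^{(j)}(x)&=w_{[i]\times[j]}(x)^{-1}&&(0\leq i\leq r,\ 0\leq j\leq s),\label{eq:ideal}\\
W_{i+j-1,r+j}^{(s+1-j)}(x)&=w_{[i,r]\times[j,s]}(x)^{-1}&&(1\leq i\leq r+1,\ 1\leq j\leq s+1).\label{eq:filter}
\end{align}
\end{Prop}

\begin{proof}
In \eqref{eq:ideal}, the $v$th path starts at $(1,v)$ and ends at $Q_{i+v}$, whose row is at least $i+1$. No edge increases the column, so the first path stays in column $1$ through row $i+1$. This forces the second path to stay in column $2$ through row $i+1$, and so on. The $v$th path thus reaches $(i+1,v)$, which is on the level of its endpoint, and it must finish with level edges. The resulting family is nonintersecting, and its rising edges are indexed by $[i]\times[j]$.

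The half turn $(u,v)\mapsto(r+2-u,s+1-v)$ maps $\mathcal G_R$ to itself with all edges reversed. It exchanges $P_a$ with $Q_{n+1-a}$, and it exchanges the rising edges indexed by $(u,v)$ and $(r+1-u,s+1-v)$. Applying it to the unique family for the pair $(r+1-i,s+1-j)$ gives \eqref{eq:filter}.
\end{proof}

\subsection{Matrix shifting}

For an $n\times n$ matrix $M$, let $M^{\SE}$ be obtained by deleting the first row and column, and $M^{\NW}$ by deleting the last row and column. We index both by $[n-1]$. The next lemma is the main step of the proof.

\begin{Lemma}[Matrix Shifting]\label{lemma:shift}
We have $A(\tx)^{\NW}=A(x)^{\SE}$. Consequently,
\[
W_{ab}^{(m)}(\tx)=W_{a+1,b+1}^{(m)}(x)\qquad\text{for } m\geq 0 \text{ and } 1\leq a,b\leq n-m.
\]
\end{Lemma}

\begin{Ex}\label{ex:square}
Let $R=[2]\times[2]$ and $(x_{11},x_{21},x_{12},x_{22})=(\alpha,\beta,\gamma,\delta)$. Listed in the same order,
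\[
y=\bigl(\alpha,\ \alpha\beta,\ \alpha\gamma,\ \alpha(\beta+\gamma)\delta\bigr),\qquad
\tx=\Bigl(\tfrac{\beta\gamma}{\beta+\gamma},\ \tfrac{(\beta+\gamma)\delta}{\beta},\ \tfrac{(\beta+\gamma)\delta}{\gamma},\ \tfrac{1}{\alpha(\beta+\gamma)\delta}\Bigr).
\]
The two path matrices share a $3\times3$ block:
\[
\renewcommand{\arraystretch}{1.25}
A(x)=\begin{pmatrix}
1&\frac1\alpha&\frac1{\alpha\beta}&0\\
0&1&\frac1\beta+\frac1\gamma&\frac1{\gamma\delta}\\
0&0&1&\frac1\delta\\
0&0&0&1
\end{pmatrix},\qquad
A(\tx)=\begin{pmatrix}
1&\frac1\beta+\frac1\gamma&\frac1{\gamma\delta}&0\\
0&1&\frac1\delta&\alpha\gamma\\
0&0&1&\alpha(\beta+\gamma)\delta\\
0&0&0&1
\end{pmatrix}.
\]
\end{Ex}

\begin{proof}[Proof of Lemma~\ref{lemma:shift}]
Record the two kinds of cover relations of $R$ in the $(n-1)\times(n-1)$ matrices
\[
B_i=I+\sum_{j=1}^{s-1}\frac{y_{ij}}{y_{i,j+1}}E_{i+j-1}\quad(1\leq i\leq r),\qquad
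V_i=\sum_{j=1}^{s}\frac{y_{ij}}{y_{i+1,j}}E_{i+j-1}\quad(1\leq i<r),
\]
and set $V_0=V_r=0$. By Lemma~\ref{lemma:covers},
\[
x_{ij}^{-1}=\frac{y_{i,j-1}}{y_{ij}}+\frac{y_{i-1,j}}{y_{ij}}
\qquad\text{and}\qquad
\tx_{ij}^{\,-1}=\frac{y_{ij}}{y_{i,j+1}}+\frac{y_{ij}}{y_{i+1,j}},
\]
where terms involving an element outside $R$ are omitted. The only exceptions are $x_{11}^{-1}$ and $\tx_{rs}^{\,-1}$, and these entries are deleted in forming $L_1(x)^{\SE}$ and $L_r(\tx)^{\NW}$. Hence
\[
L_i(x)^{\SE}=B_i+V_{i-1}\qquad\text{and}\qquad L_i(\tx)^{\NW}=B_i+V_i\qquad(1\leq i\leq r).
\]

For $1\leq i<r$, the two routes from $(i,j)$ to $(i+1,j+1)$ give
\[
B_iV_i=V_i+\sum_{j=1}^{s-1}\frac{y_{ij}}{y_{i+1,j+1}}E_{i+j-1}E_{i+j}=V_iB_{i+1}.
\]
Adding $B_iB_{i+1}$ to both sides, we obtain
\begin{equation}\label{eq:commute}
B_i(B_{i+1}+V_i)=(B_i+V_i)B_{i+1}.
\end{equation}
Both $\SE$ and $\NW$ respect products of upper triangular matrices. Using Proposition~\ref{prop:matrix}(a), and applying \eqref{eq:commute} for $i=1,\dots,r-1$ in turn, we find that
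\begin{align*}
A(x)^{\SE}&=B_1(B_2+V_1)(B_3+V_2)\cdots(B_r+V_{r-1})\\
&=(B_1+V_1)(B_2+V_2)\cdots(B_{r-1}+V_{r-1})B_r=A(\tx)^{\NW}.
\end{align*}
The second assertion follows by taking minors, by Proposition~\ref{prop:matrix}(b).
\end{proof}

\section{The Iterated Rowmotion Formula}\label{section:formula}

In this section we express $y$ in terms of the monomials of Proposition~\ref{prop:border} and then deduce the main theorem.

\subsection{A telescoping product}

Each label of $y$ is a Laurent monomial in the labels of $x$ and $\tx$, in two different ways.

\begin{Lemma}\label{lemma:telescope}
For every $(i,j)\in R$,
\[
y_{ij}=\frac{w_{[i]\times[j]}(x)}{w_{[i-1]\times[j-1]}(\tx)}
=\frac{w_{[i+1,r]\times[j+1,s]}(x)}{w_{[i,r]\times[j,s]}(\tx)}.
\]
\end{Lemma}

\begin{proof}
In this proof, give $x$, $\tx$, and $y$ the value $1$ outside $R$. If at least one of $(u,v)$ and $(u-1,v-1)$ lies in $R$, then Lemma~\ref{lemma:covers} gives
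\begin{equation}\label{eq:square}
\frac{x_{uv}}{\tx_{u-1,v-1}}=\frac{y_{uv}\,y_{u-1,v-1}}{y_{u-1,v}\,y_{u,v-1}}.
\end{equation}
Indeed, put $c=y_{u-1,v}$ and $d=y_{u,v-1}$. If both elements lie in $R$, then \eqref{eq:square} is the identity $(c^{-1}+d^{-1})/(c+d)=(cd)^{-1}$. If only $(u,v)$ does, then it covers at most one element, so the sum in the formula for $x_{uv}^{-1}$ equals $cd$. If only $(u-1,v-1)$ does, then the sum in the formula for $\tx_{u-1,v-1}^{\,-1}$ likewise equals $(cd)^{-1}$.

Now multiply \eqref{eq:square} over $(u,v)\in[i]\times[j]$, or over $(u,v)\in[i+1,r+1]\times[j+1,s+1]$. In either case the right side telescopes to $y_{ij}$.
\end{proof}

\subsection{The formula, reciprocity, and periodicity}

We can now prove the main theorem, which is \cite[Theorem~3.4]{johnsonliu}.

\begin{Th}\label{th:main}
Let $x$ be a labeling of $R=[r]\times[s]$, let $y=\phi^{-1}(x)$, and let $(i,j)\in R$.
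\begin{enumerate}[(a)]
\item For $0\leq k\leq r+s-i-j$,
\[
\rho^{-k}(y)_{ij}=\frac{W_{k+2,i+k+1}^{(j-1)}(x)}{W_{k+1,i+k+1}^{(j)}(x)}.
\]
\item For every integer $k$,
\[
\rho^{k}(y)_{ij}=\frac{1}{\rho^{k-i-j+1}(y)_{r+1-i,s+1-j}}.
\]
When $0<k<i+j$, part (a) applies to the denominator.
\item For every integer $k$, we have $\rho^{k+r+s}(y)=\rho^k(y)$. The order of $\rho$ is exactly $r+s$.
\end{enumerate}
\end{Th}

\begin{Ex}
In Example~\ref{ex:square}, part (a) gives $y_{21}=1/W^{(1)}_{13}(x)=\alpha\beta$ and $\rho^{-1}(y)_{21}=1/W^{(1)}_{24}(x)=\gamma\delta$. The next value lies beyond the last column of $A(x)$, but we can read it from $A(\tx)$:
\[
\rho^{-2}(y)_{21}=\frac{1}{W^{(1)}_{24}(\tx)}=\frac1{\alpha\gamma}=\frac1{y_{12}}.
\]
This agrees with part (b).
\end{Ex}

Parts (a) and (b) come from the first and second expressions in Lemma~\ref{lemma:telescope}, respectively.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
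By Lemma~\ref{lemma:telescope}, equation \eqref{eq:ideal}, and Lemma~\ref{lemma:shift}, in that order,
\[
y_{ij}=\frac{w_{[i]\times[j]}(x)}{w_{[i-1]\times[j-1]}(\tx)}
=\frac{W_{1,i}^{(j-1)}(\tx)}{W_{1,i+1}^{(j)}(x)}
=\frac{W_{2,i+1}^{(j-1)}(x)}{W_{1,i+1}^{(j)}(x)}.
\]
This holds for every labeling, so we may apply it to $\rho^{-k}(y)$. Writing $z=\phi(\rho^{-k}(y))$, we get
\[
\rho^{-k}(y)_{ij}=\frac{W_{2,i+1}^{(j-1)}(z)}{W_{1,i+1}^{(j)}(z)}
=\frac{W_{k+2,i+k+1}^{(j-1)}(x)}{W_{k+1,i+k+1}^{(j)}(x)}.
\]
The last step consists of $k$ applications of Lemma~\ref{lemma:shift}, which are allowed because $i+k\leq n-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Put $i'=r+1-i$ and $j'=s+1-j$, so that $n-i'-j'=i+j-2$. By Lemma~\ref{lemma:telescope}, equation \eqref{eq:filter}, and Lemma~\ref{lemma:shift},
\[
\frac1{y_{ij}}=\frac{w_{[i,r]\times[j,s]}(\tx)}{w_{[i+1,r]\times[j+1,s]}(x)}
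=\frac{W_{i+j+1,r+j+1}^{(s-j)}(x)}{W_{i+j-1,r+j}^{(s+1-j)}(\tx)}
=\frac{W_{i+j,r+j}^{(s-j)}(\tx)}{W_{i+j-1,r+j}^{(s+1-j)}(\tx)}.
\]
By part (a) for the labeling $\tx$ and the element $(i',j')$, the last quotient equals
\[
\rho^{-(i+j-2)}(\ty)_{i'j'}=\rho^{1-i-j}(y)_{i'j'}.
\]
Replacing $y$ by $\rho^k(y)$ gives the stated identity. If $0<k<i+j$, then $0\leq i+j-1-k\leq n-i'-j'$, which is the range required in part (a).
\end{proof}

Periodicity follows from reciprocity in the usual way.

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Two applications of part (b) lead from $(i,j)$ to $(i',j')$ and back, and they lower the exponent by $(i+j-1)+(i'+j'-1)=n$. Hence $\rho^k(y)=\rho^{k-n}(y)$ for all $k$.

To see that the order is no smaller, take $x_{11}=2$ and $x_p=1$ for all other $p$. Then $y_{11}=2$ and $y_{rs}\geq1$. For $1\leq k\leq n-2$, part (a) shows that $1/\rho^{-k}(y)_{11}=W^{(1)}_{k+1,k+2}(x)$. This is the number of $(u,v)\in R$ with $u+v=k+2$, so it is at least $1$. By part (b), $\rho^{-(n-1)}(y)_{11}=\rho(y)_{11}=1/y_{rs}$. Thus $\rho^{-k}(y)_{11}\leq1<y_{11}$ whenever $0<k<n$.
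\end{proof}

\subsection{Relation to prior work}

The closest earlier proof is that of Johnson and Liu \cite{johnsonliu}. The graph $\mathcal G_R$, the use of its minors, and the form of Theorem~\ref{th:main} are theirs, as is the plan of deducing (b) from the extreme case of (a) and then (c) from (b). Proposition~\ref{prop:border} is the simplest case of their Corollary~3.3. The statement of Lemma~\ref{lemma:shift} also occurs in their paper, within the proof of their Lemma~4.1, where it is a consequence of the main theorem.

What is new here is the direct proof of Lemma~\ref{lemma:shift} from \eqref{eq:commute}, and the observation that this lemma gives both the initial case of the formula and the passage to higher iterates. In \cite{johnsonliu}, the initial case rests on a tiling bijection between path families in $R$ and in $\mathcal G_R$. The passage to higher iterates rests on the Desnanot--Jacobi identity, a comparison of toggles with pairs of octahedra, vanishing properties of the minors, and a double induction with separate cases along each side of $R$. None of these is needed above. The tiling bijection is still the way to translate Theorem~\ref{th:main}(a) into the notation of \cite{musikerroby}.

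Two relatives of Lemma~\ref{lemma:shift} already have direct proofs. These are the conversion lemma of Grinberg and Roby \cite{grinbergrobync}, which can also be phrased as an intertwining relation between matrices, and the chain shifting lemma, which Johnson and Liu reprove in \cite{johnsonliutrapezoid} with a bijection on arborescences. Both concern chains in $R$ rather than paths in $\mathcal G_R$. We owe to them the idea of comparing $x$ and $\tx$ by writing both in terms of the single labeling $y$. In \cite{grinbergrobync} the conversion lemma gives reciprocity along the lower boundary of $R$, and a further argument extends it to the other elements. That proof covers noncommutative rings, which ours does not, but it does not give part (a).

The view of rowmotion as a shift goes back to \cite{grinbergroby}, where it becomes a cyclic shift on a Grassmannian. Frieden \cite{frieden} proves an equivalent statement for promotion, using a planar network to parametrize the Grassmannian. Factoring a path matrix into bidiagonal matrices and then refactoring it is a standard technique in total positivity \cite{bfz} and in the study of birational RSK \cite{noumiyamada}, where relations like \eqref{eq:commute} appear as discrete Toda equations. Finally, Lemma~\ref{lemma:telescope} is a birational form of the identities for toggleability statistics that underlie the ``rooks'' of \cite{chhm,dhpp}.

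\end{document}
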